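# Decay Theorems for Waves with Time-Dependent Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove polynomial energy decay for the wave equation with a damping that depends on time and need not satisfy the geometric control condition. The hypotheses are a stationary resolvent estimate with exponent $\alpha$ and a Hölder-type condition of order $p\ge\alpha$ in time. For every $\alpha>0$ we show, in the disc, that $p\ge\alpha$ is also necessary. Below this threshold an arbitrarily small nonnegative addition to the damping can prevent the energy from tending to zero.

## 1. Introduction

Let $M$ be a compact connected Riemannian manifold, with the Dirichlet condition if it has a boundary. We consider real solutions of
$$u_{tt}-\Delta u+a\,u_t=0,\qquad t\ge0,\tag{1}$$
where $a\ge 0$ is bounded, and their energy $E(t)=\int_M(|\nabla u|^2+u_t^2)$.

Suppose first that $a=a(x)$ is bounded below by a positive constant on an open set. Then $E(t)\to0$ (see, e.g., [Ha]), at least logarithmically for regular data [Le]. Under the geometric control condition the decay is exponential [BLR]. Between these extremes, polynomial decay is equivalent to a resolvent bound [BT]. In particular, put $\Lambda=(-\Delta)^{1/2}$ and suppose that a bounded function $a_0(x)\ge0$ satisfies the Hautus estimate
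$$\|w\|\le C(1+\lambda)^{\alpha/2}\big(\|(\Lambda-\lambda)w\|+\|\sqrt{a_0}\,w\|\big),\qquad \lambda\ge0,\ w\in D(\Lambda),\tag{H$_\alpha$}$$
for some $\alpha>0$. Then every time-independent $a\ge a_0$ gives $E(t)=O(t^{-2/\alpha})$ for regular data [CPSST].

For $a=a(t,x)$ there is no generator whose resolvent could be estimated. Moreover, the damping can move energy to high frequencies, where it is absorbed slowly. The problem is to decide when the stationary estimate (H$_\alpha$) still forces decay.

We show that the answer depends on the regularity of $a$ in time, measured by an exponent $p$. If $p\ge\alpha$, the energy decays polynomially. If $p>\alpha$ and $p\ge2$, it decays at the autonomous rate $t^{-2/\alpha}$. No periodicity, monotonicity or slow variation is assumed, and $a$ may be merely measurable in $x$.

The threshold is exact. In the unit disc, $a_0=(1-|x|)^\beta$ satisfies (H$_\alpha$) with $\alpha=2\beta/3$, and decay holds for all $a\ge a_0$ of regularity $p$ if and only if $p\ge2\beta/3$. If $a_0$ vanishes near the circle, decay can fail even when $a-a_0\ge0$ tends to zero with all its derivatives.

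Section 2 contains the decay theorem. There we regard a cut-off orbit as an element of $L^2(\Bbb R;L^2(M))$, control its low time frequencies by (H$_\alpha$), and control its high ones by time differences. Section 3 treats the disc. There we place a small damping at the moving zeros of a superposition of two counter-rotating modes, so that energy passes from one mode to the other with little loss.

Time-dependent damping under geometric control was treated in [LRLTT, K1, K2]. Nonuniform rates for periodic systems were obtained in [PS] from the monodromy operator, with applications in one space dimension. We know of no earlier decay rate for regular data under general time-dependent damping without geometric control.

Several of our tools are borrowed. Studying stability through the operator $d/dt-A$ on vector-valued functions, by Fourier multipliers and cut-off orbits, is the method of evolution semigroups; see [LM]. The passage from a resolvent estimate to a space-time estimate is as in [BZ]. Flatness conditions like ours, in the space variables, occur in [BH, AL]. The case $p=\alpha$ uses hole filling [Wi]. Turning a vector by a chain of nearby projections is a form of the quantum Zeno effect [AV].

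*Notation.* The norm of the complex space $L^2(M)$ is $\|\cdot\|$, and $X\lesssim Y$ means $X\le CY$. We put $z=\Lambda u+iu_t$ and $v=u_t=\operatorname{Im}z$. Then (1) reads
$$z'+i\Lambda z+ia\operatorname{Im}z=0,\qquad E=\|z\|^2,\qquad E'=-2\int_M av^2.\tag2$$
Such equations are understood in the mild sense. Data are *regular* if $\|z(0)\|_1^2:=\|z(0)\|^2+\|\Lambda z(0)\|^2$ is finite.

## 2. General case

**Definition.** Let $p>0$ and $q=\max(p,2)$. A bounded damping $a\ge0$ satisfies (R$_p$) if there is $L$ such that
$$|a(t,x)^{1/q}-a(s,x)^{1/q}|\le L|t-s|^{p/q}\qquad\text{for all }t,s,x.$$

For $p\le2$ this holds whenever $a(\cdot,x)$ extends to a nonnegative function on $\Bbb R$ that is bounded in $C^p$ uniformly in $x$. (Here $C^1$ and $C^2$ may be read as $C^{0,1}$ and $C^{1,1}$.) This is clear for $p\le1$. For $1<p\le2$, the inequality $0\le a+ha_t+C|h|^p$ gives $|a_t|\lesssim a^{1-1/p}$, so $a^{1/p}$ is Lipschitz. For $p>2$ the condition restricts the way in which $a$ vanishes.

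**Theorem 1.** *Let $a_0$ satisfy* (H$_\alpha$), *and let $a\ge a_0$ satisfy* (R$_p$) *with $p\ge\alpha$. Then there are $C,\gamma>0$ such that*
$$E(t)\le C(1+t)^{-\gamma}\|z(0)\|_1^2,\qquad t\ge0.\tag3$$
*If $p>\alpha$, one can take $\gamma=\min(p,2)/\alpha$. In either case $E(t)\to0$ for every solution of finite energy.*

The first lemma needs no regularity of $a$.

**Lemma 1.** *Assume* (H$_\alpha$) *and $a\ge a_0$. There is $C_1\ge1$ such that for $T\ge4$ and $R\ge1$,*
$$E(2T)\le C_1\frac{R^\alpha}{T}\Big(E(T)-E(2T)+\frac{E(T)}T\Big)+C_1\sup_{\substack{0\le h\le1/R\\0\le t\le2T-1}}\|z(t+h)-z(t)\|^2 .$$

*Proof.* Take $0\le\chi\le1$ supported in $[T,2T-1]$, equal to $1$ on an interval of length $T/4$, with $|\chi'|\le4/T$. Put $Z=\chi z=X+iY$, with $X,Y$ real. Then $Z'+i\Lambda Z=G$, where $G=\chi'z-i\chi av$. By (2),
$$\int\big(\|G\|^2+\|\sqrt{a_0}\,Y\|^2\big)dt\lesssim E(T)-E(2T)+\frac{E(T)}T,\qquad \int\|Z\|^2dt\ge \frac T4E(2T).\tag4$$

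Let $\hat Z(\tau)=(2\pi)^{-1/2}\int e^{i\tau t}Z\,dt$, so that $i(\Lambda-\tau)\hat Z(\tau)=\hat G(\tau)$. We have
$$2i\hat Y(\tau)=\hat Z(\tau)-\overline{\hat Z(-\tau)},\qquad \hat X(\tau)=i\hat Y(\tau)+\overline{\hat Z(-\tau)}.$$
Let $\tau\ge0$. Since $\|(\Lambda-\tau)f\|\le\|(\Lambda+\tau)f\|$, the first identity gives
$$2\|(\Lambda-\tau)\hat Y(\tau)\|\le\|\hat G(\tau)\|+\|\hat G(-\tau)\|.$$
Now $X=\chi\Lambda u$ is orthogonal to $\operatorname{Ker}\Lambda$, and $(\Lambda+\tau)^{-1}$ is uniformly bounded on $(\operatorname{Ker}\Lambda)^\perp$. So the second identity gives $\|\hat X(\tau)\|\le\|\hat Y(\tau)\|+C\|\hat G(-\tau)\|$. Apply (H$_\alpha$) to $\hat Y(\tau)$. Since $X$ and $Y$ are real, Parseval's identity yields
$$\int_{|\tau|\le R}\|\hat Z\|^2d\tau\lesssim R^\alpha\int\big(\|G\|^2+\|\sqrt{a_0}\,Y\|^2\big)dt.\tag5$$

For $|\tau|\ge R$ the mean of $|e^{-i\tau h}-1|^2$ over $0\le h\le1/R$ is at least $2(1-\sin1)$. Hence
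$$\int_{|\tau|> R}\|\hat Z\|^2d\tau\lesssim\sup_{0\le h\le1/R}\int\|Z(t+h)-Z(t)\|^2dt.\tag6$$
Write
$$Z(t+h)-Z(t)=\chi(t)\big(z(t+h)-z(t)\big)+\big(\chi(t+h)-\chi(t)\big)z(t+h).$$
The first term contributes to (6) at most a constant times $T$ times the supremum in the lemma. The second contributes $O(E(T)/T)$. Add (5) and (6) and use (4). $\square$

From now on in this section we normalize $\|z(0)\|_1=1$ and put
$$\kappa=2/q\in(0,1],\qquad I(t)=\int_0^t(1+s)^{\kappa-1}E(s)\,ds.$$

**Lemma 2.** *Assume* (R$_p$). *If $0<h\le1$ and $h^p(1+t)\le K$, then*
$$\|z(t+h)-z(t)\|^2\le C_K\,h^{\kappa p}\big(1+I(t+1)\big).$$

*Proof.* Let a superscript $h$ denote the shift of time by $h$. By (2),
$$\frac d{ds}\|z^h-z\|^2=-2\int_M(a^hv^h-av)(v^h-v).$$
Where $a^h>a$, the integrand equals
$$a^h(v^h-v)^2+(a^h-a)v(v^h-v)\ \ge\ -\frac{(a^h-a)^2}{4a^h}\,v^2 .$$
By (R$_p$) we have $a^h-a\lesssim h^{p/q}(a^h)^{1-1/q}$. For $s\le t$ we also have $a^h\lesssim a+h^p\lesssim a+(1+s)^{-1}$. Therefore
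$$\frac{(a^h-a)^2}{a^h}\lesssim h^{\kappa p}\Big(a+\frac1{1+s}\Big)^{1-\kappa}\le h^{\kappa p}\big((1+s)^\kappa a+(1+s)^{\kappa-1}\big).$$
Where $a^h<a$, the same argument applies with $(a,v)$ and $(a^h,v^h)$ interchanged. Where $a^h=a$, the integrand is nonnegative. Thus
$$\|z(t+h)-z(t)\|^2\le\|z(h)-z(0)\|^2+Ch^{\kappa p}\int_0^{t+1}\big(-(1+s)^\kappa E'+(1+s)^{\kappa-1}E\big)ds.$$
Integration by parts bounds the last integral by $1+2I(t+1)$. Duhamel's formula gives $\|z(h)-z(0)\|\lesssim h$, and $h^2\le h^{\kappa p}$. $\square$

*Proof of Theorem 1.* Put $S(t)=\sup_{s\le t}(1+s)^\gamma E(s)$. We must bound $S$.

Let $p>\alpha$ and $\gamma=\kappa p/\alpha=\min(p,2)/\alpha$, so that $\gamma>\kappa$. Fix $\delta=2^{-\gamma-3}/C_1$, and take $R=(\delta T)^{1/\alpha}$ with $T\ge1/\delta$. In the supremum of Lemma 1 we then have $h^p(1+t)\le2/\delta$ and $h^{\kappa p}\le(\delta T)^{-\gamma}$. The two lemmas give
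$$(1+2T)^\gamma E(2T)\le\tfrac14S(2T)+C\big(1+I(2T)\big).$$
For every $T_1>0$,
$$I(2T)\lesssim(1+T_1)^\kappa+(1+T_1)^{\kappa-\gamma}S(2T).$$
Taking $T_1$ large, we obtain $S(t)\le\frac12S(t)+C$ for all $t$.

Let $p=\alpha$, and take $R=(KT)^{1/\alpha}$ with $K\ge1$. Now $h^p(1+t)\le2$ and $h^{\kappa p}\le(KT)^{-\kappa}$. For $0<\gamma\le\kappa/2$ we have $I(2T)\le(2/\kappa)(1+2T)^{\kappa-\gamma}S(2T)$. With $N=C_1K$, the lemmas give
$$(1+N)E(2T)\le N(1+1/T)E(T)+CK^{-\kappa}\big(1+S(2T)\big)(1+2T)^{-\gamma},$$
where $C$ is independent of $K$ and $\gamma$. Fix $K$ so that $CK^{-\kappa}\le\frac14$. Then fix $\gamma$ so that $2^\gamma(N+\frac14)\le N+\frac12$. For $T\ge4N$,
$$(1+N)(1+2T)^\gamma E(2T)\le(N+\tfrac34)S(2T)+\tfrac14 ,$$
and again $S$ is bounded.

The last assertion follows because regular data are dense and the evolution is contractive. $\square$

It suffices to verify (H$_\alpha$) for $w$ in the spectral subspace of $\Lambda$ for $[\lambda-1,\lambda+1]$. Indeed, the remaining component of $w$ has norm at most $\|(\Lambda-\lambda)w\|$.

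**Corollary.** *Let $a\ge c>0$ on $\Bbb R_+\times\omega$, where $\omega\subset M$ is open and nonempty.*

1. *Let $M=\Bbb R^d/\Bbb Z^d$. If* (R$_2$) *holds, then* (3) *holds for some $\gamma>0$. If* (R$_p$) *holds for some $p>2$, then* (3) *holds with $\gamma=1$.*
2. *Let $M$ be a closed negatively curved surface. If $a$ is Hölder continuous in $t$, uniformly in $x$, then* (3) *holds for every $\gamma$.*

*Proof.* Take $a_0=c1_\omega$ and $w$ in the spectral subspace above. For large $\lambda$,
$$\|w\|\lesssim\|w\|_{L^2(\omega)}+\theta(\lambda)\|(\Delta+\lambda^2)w\|.$$
On the torus this holds with $\theta=1$, by observability of the Schrödinger equation [Ko, BZ]. On the surface it holds with $\theta=\lambda^{-1}\log\lambda$, by [DJN, Theorem 2]. Also $\|(\Delta+\lambda^2)w\|\lesssim\lambda\|(\Lambda-\lambda)w\|$. For bounded $\lambda$, the function $w$ lies in a fixed finite sum of eigenspaces, and unique continuation gives $\|w\|\lesssim\|w\|_{L^2(\omega)}$. So (H$_2$) holds in case 1, and every (H$_\alpha$) holds in case 2. $\square$

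The rate $1/t$ in case 1 is the one proved in [AL] for time-independent damping.

## 3. Case of the disc

Let $M$ be the unit disc, with polar coordinates $(r,\varphi)$.

**Theorem 2.** *Let $a_0=(1-r)^\beta$, where $\beta>0$, and let $p>0$. The following are equivalent:*

1. *$p\ge2\beta/3$;*
2. *for every $a\ge a_0$ satisfying* (R$_p$), *estimate* (3) *holds for some $C,\gamma>0$;*
3. *for every $a\ge a_0$ satisfying* (R$_p$), *the energy of every solution tends to zero.*

We use standard facts on Bessel functions [Wa, Chapters V and XV]. Call the space of functions $f(r)e^{ik\varphi}$ the *sector* $k$, and let $m=|k|$. In this sector $\Lambda$ has simple eigenvalues, namely the positive zeros of $J_m$. They exceed $m$, consecutive ones differ by more than $3$, and the first is $m+O(m^{1/3})$. The radial factor of a normalized eigenfunction is $R=\pm J_m(\lambda r)/(\sqrt\pi J_m'(\lambda))$. In the variable $y=-\log r$, with a suitable sign,
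$$R_{yy}=VR,\qquad V=m^2-\lambda^2e^{-2y},\qquad R|_{y=0}=0,\qquad R_y|_{y=0}=\lambda/\sqrt\pi.\tag7$$

To prove 1$\Rightarrow$2, we check (H$_\alpha$) with $\alpha=2\beta/3$. Since $V$ increases, $R_y^2-VR^2$ decreases. Since $V\le2\lambda^2y$, it follows that
$$R_y^2\le\lambda^2/\pi+2\lambda^2yR^2.$$
On $0\le y\le s:=(4\lambda^2)^{-1/3}$ this implies $\max R_y^2\le2\lambda^2/\pi$. Hence this layer carries at most $\frac43\lambda^2s^3=\frac13$ of the mass of the eigenfunction, and $\int_M a_0R^2\gtrsim\lambda^{-2\beta/3}$.

A spectral interval of length $2$ contains at most one eigenvalue from each sector, and distinct sectors are orthogonal for the radial weight $a_0$. This proves (H$_\alpha$), and Theorem 1 applies.

The implication 2$\Rightarrow$3 follows by density. The implication 3$\Rightarrow$1 is contained in the next result.

**Theorem 3.** *Let $0\le a_0(x)\le C(1-r)^{3\alpha/2}$, $0<p<\alpha$, and $\varepsilon>0$. There is $b\in C^\infty(\Bbb R\times M)$, with $0\le b\le\varepsilon$ and $b\to0$ uniformly as $t\to\infty$, such that:*

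1. *$a=a_0+b$ satisfies* (R$_p$);
2. *equation* (1) *has a nonzero solution, whose initial data are Dirichlet eigenfunctions, with $E(t)\ge(1-\varepsilon)E(0)$ for all $t\ge0$.*

*If $a_0=O((1-r)^j)$ for every $j$, one $b$ serves for all $p$, and all its derivatives tend to zero uniformly as $t\to\infty$.*

We need three lemmas. The first shows that errors are never amplified.

**Lemma 3.** *Let $z$ solve* (2), *and let $\tilde z'+i\Lambda\tilde z+ia\operatorname{Im}\tilde z=f+i\sqrt a\,g$ with $g$ real. Then for $t\ge s$,*
$$\|\tilde z(t)-z(t)\|\le\|\tilde z(s)-z(s)\|+\int_s^t\|f\|+\Big(\int_s^t\|g\|^2\Big)^{1/2}.$$

*Proof.* The equation is linear over $\Bbb R$. Contractivity accounts for the initial difference and for $f$. The part $e$ produced by $g$ vanishes at time $s$ and satisfies
$$(\|e\|^2)'=-2\|\sqrt a\operatorname{Im}e\|^2+2\langle g,\sqrt a\operatorname{Im}e\rangle\le\tfrac12\|g\|^2.\qquad\square$$

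Let $R_m>0$ be the radial factor of the first eigenfunction in the sectors $\pm m$. Define $F_m$ by $R_m=m^{1/3}F_m(m^{2/3}y)$.

**Lemma 4.** *There are $c,C>0$ such that, for all large $m$,*
$$F_m(\sigma)\le Ce^{-\sigma},\quad |F_m'(\sigma)|\le C\quad(\sigma\ge0),\qquad F_m(\sigma)\ge c\sigma\quad(0\le\sigma\le c).$$
*Consequently, under the hypothesis of Theorem 3, $\int_Ma_0R_m^2\lesssim m^{-\alpha}$.*

*Proof.* By (7), $F_m''=UF_m$, $F_m(0)=0$ and $\frac12\le F_m'(0)\le1$, where
$$U(\sigma)=m^{-4/3}(m^2-\lambda^2)+m^{-4/3}\lambda^2\big(1-e^{-2\sigma m^{-2/3}}\big).$$
Since $\lambda=m+O(m^{1/3})$, we have $|U|\le C(1+\sigma)$. Moreover $U$ increases, and $U\ge1$ beyond a point $\sigma_0$ independent of $m$.

On $[0,\sigma_0]$ the assertions follow from the initial value problem. Beyond $\sigma_0$ we have $F_m''\ge F_m$ and $F_m(\infty)=0$. The maximum principle gives $F_m(\sigma)\le F_m(\sigma_0)e^{\sigma_0-\sigma}$, and then $|F_m'(\sigma)|\le\int_\sigma^\infty UF_m\le C$. The last assertion follows from $1-r\le y$. $\square$

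We now describe one transfer of energy. Fix $\mu$ with $p<\mu<\alpha$. For a large integer $n$, put
$$m=2^{n(n-1)/2},\qquad\rho=2^n,\qquad m_1=m,\qquad m_2=\rho m .$$
Note that $\rho=m^{o(1)}$. Constants below are independent of $n$.

Let $k_1=(-1)^nm_1$ and $k_2=(-1)^{n+1}m_2$, and let $\lambda_j$ be the first eigenvalue in the sector $k_j$. The functions
$$W_j=R_{m_j}e^{i\theta_j},\qquad\theta_j=k_j\varphi-\lambda_jt,\qquad j=1,2,$$
are orthonormal solutions of the undamped equation, rotating in opposite directions. For $A\in\Bbb R^2$ write $WA=A_1W_1+A_2W_2$. Let $P_\xi$ be the orthogonal projection of $\Bbb R^2$ onto the line through $(\cos\xi,\sin\xi)$.

**Lemma 5.** *Let $n$ be large, $0<\xi<\pi/2$, $\rho^{-1/2}\le\tan\xi\le\rho^{1/2}$, and $t_-\ge0$. There are $t_+\ge t_-+1$ and a smooth $b\ge0$, supported in $t_-\le t\le t_+$, with the following properties.*

1. *If $z$ solves* (2) *on $[t_-,t_+]$ with $a=a_0+b$, and $|A|\le1$, then*
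$$\|z(t_+)-W(t_+)P_\xi A\|\le\|z(t_-)-W(t_-)A\|+C\rho^{-2}.$$
2. *For each $q\ge1$ and $j\ge0$, the space-time derivatives of $b^{1/q}$ of order $j$ are bounded by $C_{q,j}\,m^{-\mu/q}(m\rho^5)^j$.*

*Proof.* *Location of the damping.* In the variable $\sigma=m_2^{2/3}y$ we have $R_{m_j}=m_2^{1/3}f_j(\sigma)$, where
$$f_1(\sigma)=\rho^{-1/3}F_{m_1}(\rho^{-2/3}\sigma),\qquad f_2=F_{m_2}.$$
By Lemma 4 these functions are uniformly bounded and uniformly Lipschitz. Also $f_1$ is comparable to $\sigma/\rho$ for $0<\sigma\le c\rho^{2/3}$. So $f_1/f_2\lesssim1/\rho$ at $\sigma=c$, while $f_1/f_2\ge\rho$ at $\sigma=c\rho^{2/3}$. Between these points there is $\sigma_*$ with
$$(f_1,f_2)(\sigma_*)=g_*(\sin\xi,\cos\xi),\qquad \rho^{-1}\lesssim g_*\lesssim1 .$$

Let $\psi(s)=\exp(1-1/(1-s^2))$ for $|s|<1$, and $\psi=0$ otherwise. All positive powers of $\psi$ are smooth. Put $\delta=\rho^{-4}$ and $\theta=\theta_2-\theta_1$, taken modulo $2\pi$ in $[0,2\pi)$. Define
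$$\Phi(t,x)=\psi\Big(\frac{\sigma-\sigma_*}\delta\Big)\,\psi\Big(\frac{\theta-\pi}\delta\Big).$$
Thus $\Phi$ is concentrated at zeros of $W_1\cos\xi+W_2\sin\xi$.

The matrix $Q_{ij}=\int_M\Phi W_j\overline{W_i}$ is independent of $t$ and satisfies $0\le Q\le I$. It is real, because $\Phi$ is even in $\theta$. Explicitly,
$$Q=\iint\Phi\begin{pmatrix}f_1^2&f_1f_2\cos\theta\\ f_1f_2\cos\theta&f_2^2\end{pmatrix}e^{-2y}\,d\sigma\,d\theta .$$
On the support of $\Phi$ the matrix under the integral is $g_*^2(I-P_\xi+O(\delta/g_*))$, and $y$ is bounded. Hence
$$Q=\zeta\big(I-P_\xi+O(\rho^{-3})\big),\qquad\rho^{-10}\lesssim\zeta\le1 .\tag8$$

Set $b=\eta(t)\Phi$, where
$$\eta(t)=m^{-\mu}\psi\Big(\frac{2t-t_+-t_-}{t_+-t_-}\Big)$$
and $t_+$ is chosen so that $\int\eta=2\rho/\zeta$. Then
$$\int\eta\lesssim\rho^{11},\qquad 1\le t_+-t_-\lesssim\rho^{11}m^\mu .$$
Property 2 follows, since each differentiation costs at most $Cm_2/\delta=Cm\rho^5$.

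Let $A(t)$ solve $A'=-\frac12\eta QA$ with $A(t_-)=A$. Then $|A(t)|\le1$ and $A(t_+)=e^{-\rho Q/\zeta}A$. By (8) and Duhamel's formula for the two contraction semigroups generated by $-Q/\zeta$ and $-(I-P_\xi)$,
$$|A(t_+)-P_\xi A|\le e^{-\rho}+C\rho\cdot\rho^{-3}\lesssim\rho^{-2}.\tag9$$

*Absence of other resonances.* Expand $\Phi$ in a Fourier series in $\theta$. Then $\Phi W_j$ is an orthogonal sum over $l\in\Bbb Z$ of terms $e^{-i\nu_lt}h_l$, with $h_l$ in the sector $K_l$, where
$$K_l=(1-l)k_1+lk_2,\qquad\nu_l=(1-l)\lambda_1+l\lambda_2 .$$
For $l\ne0,1$ the numbers $1-l$ and $l$ have opposite signs, as do $k_1$ and $k_2$. Therefore
$$|K_l|=|1-l|m_1+|l|m_2,\qquad|\nu_l|=|l|\lambda_2-|1-l|\lambda_1 ,$$
and
$$|K_l|-|\nu_l|\ge2|1-l|m_1-C|l|m_2^{1/3}\ge1 .$$
So $\pm\nu_l$ lie at distance at least $1$ from the spectrum of $\Lambda$ in the sectors $\pm K_l$.

For $l=0,1$ the frequency $\nu_l$ is the first eigenvalue in the sector $K_l$. Subtracting $\sum_iQ_{ij}W_i$ from $\Phi W_j$ removes precisely the corresponding eigencomponents. In the conjugate function $\Phi\overline{W_j}$ these two terms have the negative frequencies $-\lambda_1$ and $-\lambda_2$.

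Consequently,
$$i\Phi\operatorname{Im}W_j=\tfrac12\sum_iQ_{ij}W_i+H_j,\qquad H_j=\tfrac12\Big(\Phi W_j-\sum_iQ_{ij}W_i\Big)-\tfrac12\Phi\overline{W_j},$$
and every term $e^{-i\nu t}h$ of $H_j$ has its spectral support at distance at least $1$ from $\nu$. Replace each such term by $e^{-i\nu t}(i\Lambda-i\nu)^{-1}h$. By orthogonality within each of the two sums, we obtain $G_j$ with
$$G_j'+i\Lambda G_j=H_j,\qquad\|G_j(t)\|\le1 .$$

*The approximate solution.* Put $\tilde z=\sum_jA_j(t)(W_j-\eta G_j)$. It equals $W(t_\pm)A(t_\pm)$ at $t=t_\pm$. The equations for $A$ and $G_j$ give
$$\tilde z'+i\Lambda\tilde z+ia\operatorname{Im}\tilde z=-\sum_j(\eta A_j)'G_j+ia_0\operatorname{Im}(WA)-ia\eta\operatorname{Im}\sum_jA_jG_j .$$
Apply Lemma 3, with the first term on the right as $f$ and the other two as $i\sqrt a\,g$. Using $a_0\le a$ and Lemma 4, we find
$$\int\|f\|\lesssim\int(|\eta'|+\eta^2)\lesssim\rho^{11}m^{-\mu},$$
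$$\int\|g\|^2\lesssim(t_+-t_-)m^{-\alpha}+\int\eta^2\lesssim\rho^{11}(m^{\mu-\alpha}+m^{-\mu}).$$
Since $0<\mu<\alpha$ and $\rho=m^{o(1)}$, both bounds are below $\rho^{-4}$ for large $n$. Together with (9), this proves property 1. $\square$

*Proof of Theorem 3.* Let $N=\lfloor\rho^{1/2}\rfloor$. Apply Lemma 5 on consecutive time intervals with $\xi=k\pi/2N$, $k=1,\dots,N-1$. The product of these projections maps $(1,0)$ to
$$\cos^{N-1}\Big(\frac\pi{2N}\Big)\Big(\sin\frac\pi{2N},\ \cos\frac\pi{2N}\Big)=(0,1)+O(1/N).$$
Call this sequence of intervals stage $n$. The distance from $z$ to $W_2$ at the end of the stage exceeds the distance from $z$ to $W_1$ at its beginning by at most
$$C(N\rho^{-2}+N^{-1})\lesssim2^{-n/2}.$$

The function $W_2$ of stage $n$ is the function $W_1$ of stage $n+1$. Run the stages $n=n_0,n_0+1,\dots$ one after another, starting at $t=0$ from the first mode of stage $n_0$. Their intervals cover $[0,\infty)$, and the sum $b$ of their dampings is smooth. At the end of every stage, $z$ lies within $C2^{-n_0/2}$ of a unit vector. Since $E$ is nonincreasing and $E(0)=1$, assertion 2 holds for large $n_0$. By property 2 of Lemma 5, $b\le\varepsilon$ for large $n_0$, and $b\to0$.

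It remains to check (R$_p$). Interpolate between the cases $j=0$ and $j=1$ of property 2. On each interval of stage $n$, the Hölder seminorm in time of $b^{1/q}$, of order $p/q$, is at most
$$C\big(m^{p-\mu}\rho^{5p}\big)^{1/q},$$
which tends to zero. Since $b$ vanishes at the ends of the intervals, $b$ satisfies (R$_p$). So does $a_0+b$, because
$$|(a_0+s)^{1/q}-(a_0+s')^{1/q}|\le|s^{1/q}-s'^{1/q}|\qquad(s,s'\ge0).$$

If $a_0$ vanishes to infinite order, then $\int_M a_0R_m^2=O(m^{-j})$ for every $j$. Use in stage $n$ an exponent $\mu_n\ge1$ that tends to infinity so slowly that $\int_M a_0R_{m_j}^2\le m^{-\mu_n-1}$ for $j=1,2$. The proof of Lemma 5 is unchanged, with $\mu_n+1$ in place of $\alpha$. Property 2 now gives every (R$_p$) and the decay of all derivatives of $b$. $\square$

*Remark.* By property 2, the function $b$ is bounded in the ordinary space-time Hölder class $C^p$. For $\beta\le3$, the threshold $2\beta/3$ of Theorem 2 is therefore also exact in the usual Hölder scale in time.

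The exponent $2/\alpha$ in Theorem 1 cannot be improved. Take $a=a_0=(1-r)^{3\alpha/2}$ and start from the first normalized mode in the sector $m$. Lemmas 3 and 4 give $E(t)\ge\frac14$ for $t\le cm^\alpha$, whereas $\|z(0)\|_1\lesssim m$.

We do not claim that the exponent $p/\alpha$ is optimal when $\alpha<p<2$, or that $p=2$ is the threshold on the torus.
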